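# Unparticle couplings to neutrinos and electrons from missing-energy data

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain laboratory limits on the neutrino–electron unparticle coupling $\lambda_1$ that improve on those from reactor scattering. For scaling dimension $1<d<2$, the charged-current emission rate of a vector unparticle is fixed by its propagator at zero momentum. We bound the resulting LHC signal from below in terms of the Standard Model transverse-mass spectrum, without using parton distributions. ATLAS data and the limit on invisible orthopositronium decay then improve the MUNU bounds by factors of 4.6 to 7.8 for flavor conserving couplings and a small mass gap $\mu$. The bound on flavor changing couplings vanishes as $\mu^{(2-d)/2}$. For $d>2$, virtual exchange in $e^+e^-\to\nu\bar\nu\gamma$ constrains both vector and scalar unparticles. For the vector, the gain over MUNU is five to nine orders of magnitude in the conformally allowed range $3<d<4$.

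## I. Introduction

A scale invariant hidden sector acts on Standard Model (SM) fermions as a continuum of mediators, called an unparticle [1]. Its exchange in neutrino–electron scattering was constrained with reactor and solar data in Refs. [2, 3]. Barranco, Bolaños, Miranda, Moura and Rashba [4] used MUNU data to bound the product of the neutrino and electron couplings for $1<d<4$. The most recent dedicated analysis that we know of is by TEXONO [5]. Astrophysical and fifth-force bounds can be much stronger, but they depend on the behavior of the hidden sector inside stars or over macroscopic distances [4].

The electron coupling alone is tightly bounded by positronium decay, as Liao showed [6], and by single-photon production [4, 7]. These results constrain the product only if the neutrino coupling is also under control. We supply the missing bound.

The mechanism is known for a single light vector boson. Its longitudinal mode enhances $W$ and meson decays when the neutrino and the charged lepton carry different charges [8], and axion-like particles behave in the same way [9]. Lepton plus missing energy events at the LHC have been used to constrain multiple longitudinal emission [10] and the emission of other invisible states [11]. Two steps here are, to our knowledge, new. We relate the emission of a continuum to the propagator that governs neutrino scattering. We also derive an inequality that turns published Drell–Yan yields into a limit on that propagator. For $d>2$ we adapt the LEP method developed for contact interactions [12].

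Section II contains the cross sections and inequalities. Section III applies them to data, and Section IV discusses the hypotheses and the relation to other bounds. All numbers follow from the formulas shown and from published measurements. No simulation is used.

## II. Unparticle phenomenology

We take the leptonic vector interaction of Ref. [4],

$$
\mathcal L=\frac{1}{\Lambda^{d-1}}\left(\lambda_e\,\bar e\gamma_\mu e+\lambda_\nu^{\alpha\beta}\,\bar\nu_{\alpha L}\gamma_\mu\nu_{\beta L}\right)\mathcal O^\mu ,
\qquad
\lambda_1=|\lambda_e\lambda_\nu^{e\beta}|^{1/2}.
\tag{1}
$$

Here $\lambda_\nu$ is an arbitrary Hermitian matrix, unrelated to $\lambda_e$. The case $\beta=e$ is flavor conserving, and $\beta=\mu,\tau$ is flavor changing. We set $\Lambda=1$ TeV, neglect neutrino masses and work to lowest order in the couplings. Quark couplings are set to zero until Section IV.

The spin-one part of $\mathcal O^\mu/\Lambda^{d-1}$ is a superposition of vector fields of squared mass $s$, with density $\rho(s)\ge0$ and polarization sum

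$$\Pi^{\mu\nu}=-g^{\mu\nu}+k^\mu k^\nu/s .$$

A spin-zero part would decouple from the conserved electron current and could only add to emission rates, so we omit it. With a mass gap $\mu$ [13],

$$
\rho(s)=\frac{a_d\,(s-\mu^2)^{d-2}}{\Lambda^{2d-2}}\,\theta(s-\mu^2),
\qquad
a_d=\frac{A_d}{2\pi}=\frac{(16\pi^2)^{1-d}}{\Gamma(d)\Gamma(d-1)} ,
\tag{2}
$$

where $A_d$ is the usual phase-space constant [1]. For $1<d<2$ the propagator is

$$
D(Q^2)=\int\frac{\rho(s)\,ds}{s+Q^2}=\frac{Z_d\,(Q^2+\mu^2)^{d-2}}{\Lambda^{2d-2}},
\qquad
Z_d=\frac{\pi a_d}{|\sin\pi d|}.
\tag{3}
$$

For noninteger $d>2$ we use the same power law, up to its sign and without contact terms, as in Refs. [4, 5]. Those analyses correspond to $\mu=0$. Conformal invariance requires $d\ge3$ for a gauge invariant primary vector [14], but Eq. (2) is a positive spectrum for every $d>1$.

### A. Neutrino–electron scattering

Let

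$$F=\lambda_e\lambda_\nu^{e\beta}D(Q^2),\qquad G=2\sqrt2\,G_F=33.0\ {\rm TeV}^{-2}.$$

For recoil energy $T$, so that $Q^2=2m_eT$, the SM cross section for $\nu_e$ is

$$
\frac{d\sigma}{dT}=\frac{G^2m_e}{4\pi}\left[g_L^2+g_R^2\left(1-\frac T{E_\nu}\right)^2-g_Lg_R\frac{m_eT}{E_\nu^2}\right].
\tag{4}
$$

Here $g_L=\tfrac12+\sin^2\theta_W$ and $g_R=\sin^2\theta_W$, and the two are interchanged for $\bar\nu_e$. Flavor conserving exchange shifts both couplings by $F/G$. Flavor changing exchange adds Eq. (4) with both couplings replaced by $|F|/G$.

The resulting $|F|^2$ term is half of the one printed in Refs. [4, 5]. Correcting this would slightly weaken their limits. We compare with the published values unchanged.

### B. Unparticle emission in charged-current processes

Consider a real or virtual $W$ that produces an electron, a neutrino of flavor $\beta$ and an unparticle. Let $\mathcal M_\nu$ and $\mathcal M_e$ be the amplitudes for emission from the two lepton lines at unit coupling. The full amplitude is

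$$
\mathcal M_\beta=\Delta_\beta\,\mathcal M_\nu+\lambda_e\delta_{e\beta}\,(\mathcal M_\nu+\mathcal M_e),
\qquad
\Delta_\beta=\lambda_\nu^{e\beta}-\lambda_e\delta_{e\beta}.
\tag{5}
$$

The second term involves a conserved current, so $k^\mu k^\nu/s$ does not contribute to it. We show in Section III B that it is negligible. We now compute the first term, writing $\Delta^2=\sum_\beta|\Delta_\beta|^2$.

Let $q$ be the final neutrino momentum, and put $l=q+k$ and $t=l^2$. The spin sum contains

$$
\Pi_{\mu\nu}\,\gamma^\mu (q\cdot\gamma)\gamma^\nu=q\cdot\gamma+\frac{t-s}{s}\,k\cdot\gamma .
\tag{6}
$$

Averaging over directions in the rest frame of $l$ replaces $q$ by $(t-s)l/2t$ and $k$ by $(t+s)l/2t$. Equation (6) then becomes

$$\frac{(t-s)(t+2s)}{2ts}\;l\cdot\gamma .$$

The two neutrino propagators multiply this by $1/t$. Phase space contributes $(dt/2\pi)(1-s/t)/8\pi$. The invisible system therefore acts as a neutrino of squared mass $t$, produced with weight $w(t)\,dt$, where

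$$
w(t)=\frac{\Delta^2}{32\pi^2}\int ds\,\frac{\rho(s)}{s}\,h(s/t),
\qquad
h(u)=(1-u)^2(1+2u)\,\theta(1-u).
\tag{7}
$$

For all $u\ge0$ one has $0\le1-h(u)\le2.1\,u/(1+u)$. Hence, for any positive spectrum with finite $D(0)$,

$$
D(0)-2.1\,D(t)\;\le\;\frac{32\pi^2w(t)}{\Delta^2}\;\le\;D(0).
\tag{8}
$$

For $d\le1.75$, $\mu<2m_e$ and $\sqrt t>50$ GeV, the two sides differ by less than 1%. We may therefore use

$$
w=\frac{\kappa}{32\pi^2},\qquad \kappa\equiv\Delta^2D(0).
\tag{9}
$$

High-energy emission thus measures the propagator at zero momentum. This exceeds the propagator probed at a reactor by the factor $(1+Q^2/\mu^2)^{2-d}$.

Virtual corrections do not cancel this enhancement. The $k^\mu k^\nu/s$ term is equivalent to a derivatively coupled scalar, which a rotation of the lepton fields moves into a phase at the $W$ vertex. The self-contraction of that phase is independent of momentum and is absorbed in the measured $We\nu$ coupling.

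**Drell–Yan production.** For $d(p_1)\,\bar u(p_2)\to e^-(p)+{\rm invisible}(l)$, the squared amplitude is proportional to $(p_2\cdot p)(p_1\cdot l)$. Let $z=t/\hat s$, and let $c$ be the cosine of the angle between $p$ and $p_1$ in the partonic frame. Then

$$
p_2\cdot p=\frac{\hat s}{4}(1-z)(1+c),
\qquad
p_1\cdot l=\frac{\hat s}{4}\left[1+c+z(1-c)\right].
$$

Phase space supplies one more factor of $1-z$, so that

$$
\frac{d\hat\sigma_{\mathcal U}}{dt\,dc}
=w\,(1-z)^2\left[1+z\,\frac{1-c}{1+c}\right]\frac{d\hat\sigma_{\rm SM}}{dc}
\;\ge\;w\,(1-z)^2\,\frac{d\hat\sigma_{\rm SM}}{dc}.
\tag{10}
$$

The same relation holds for the charge conjugate process.

As a check, the angular average of the equality in Eq. (10) gives the factor $(1-z)^2(1+z/2)$. Integrating over $t$ at $\hat s=M_W^2$ yields

$$
\frac{\Gamma(W\to e\nu\,\mathcal U)}{\Gamma(W\to e\nu)}=\frac{3\kappa M_W^2}{256\pi^2}.
\tag{11}
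$$

This agrees with the single-particle result of Ref. [9].

**A bound free of parton distributions.** Let $N_W(m)$ be the expected number of SM Drell–Yan events with transverse mass above $m$. At leading order, for any $m_1>m_0$, the number of unparticle events above $m_0$ satisfies

$$
N_{\mathcal U}(m_0)\;\ge\;\frac{\kappa}{96\pi^2}\int_{m_0}^{m_1}dm\left(2m+\frac{m_0^3}{m^2}\right)N_W(m).
\tag{12}
$$

This holds for any parton distributions and any rapidity cuts, provided the electron efficiency does not depend on $p_T$ above $m_0/2$.

To prove it, compare the two processes at equal parton momenta and equal $c$. The electron has the same laboratory rapidity in both, and its $p_T$ is rescaled by $1-z$. Since $m_T=2p_T$, a SM event of transverse mass $m>m_0$ corresponds to signal events of transverse mass $(1-t/\hat s)\,m$.

Put $\tilde m=\min(m,m_1)$. Because $\hat s\ge m^2\ge\tilde m^2$, every event with $t<\tilde m(\tilde m-m_0)$ passes the cut. By Eq. (10), these events have a total weight of at least

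$$
w\int_0^{\tilde m(\tilde m-m_0)}dt\left(1-\frac{t}{\tilde m^2}\right)^2=\frac w3\left(\tilde m^2-\frac{m_0^3}{\tilde m}\right).
$$

Summing over SM events and integrating by parts gives Eq. (12). The argument uses the unparticle vertex only for $s<t<m_1(m_1-m_0)$.

### C. Invisible orthopositronium decay

For $\mu<2m_e$ the continuum contains states at the positronium mass, so orthopositronium can convert into an unparticle [6].

One-photon annihilation shifts the triplet level by $\delta E=2|\psi(0)|^2e^2/k^2$, with $k^2=4m_e^2$ and $|\psi(0)|^2=\alpha^3m_e^3/8\pi$. Replacing $e^2/k^2$ by $\lambda_e^2\int ds\,\rho(s)/(k^2-s+i0)$ and taking $\Gamma=-2\,{\rm Im}\,\delta E$ gives

$$
\Gamma(\text{o-Ps}\to\mathcal U)=\tfrac12\,\alpha^3m_e^3\,\lambda_e^2\,\rho(4m_e^2).
\tag{13}
$$

To check the normalization, consider a virtual photon producing massless fermions of unit charge. Then $\lambda_e^2\rho=4\alpha^2/3s$, and Eq. (13) returns the standard width $\alpha^5m_e/6$.

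### D. Single-photon production through a virtual unparticle

For $d>2$ the amplitude $F$ grows with energy, which favors the crossed process $e^+e^-\to\nu\bar\nu\gamma$. In this subsection and in Section III C, $\sqrt s$ denotes the collider energy. Define $x=2E_\gamma/\sqrt s$, $y=\cos\theta_\gamma$ and $s'=s(1-x)$. Then

$$
\frac{d\sigma}{dx\,dy}=H\,\sigma_0(s'),
\qquad
H=\frac\alpha\pi\left[\frac{1+(1-x)^2}{x(1-y^2)}-\frac x2\right].
\tag{14}
$$

This formula is exact at tree level for $s$-channel vector exchange. For the interference with $W$ exchange it is the usual radiator approximation [12].

A flavor changing coupling opens the two channels $\nu_e\bar\nu_\beta$ and $\nu_\beta\bar\nu_e$. Neither interferes with the SM, and together they give

$$
\delta\sigma_0=2\,\frac{s'|F|^2}{24\pi},
\tag{15}
$$

where $F$ is evaluated at $Q^2=-s'$.

In the flavor conserving case, let $vs'$ be the magnitude of the squared momentum transfer from the electron to the neutrino. Then

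$$
\frac{d\sigma_0}{dv}=\frac{s'}{16\pi}\left[(1-v)^2|A_L|^2+v^2|A_R|^2\right],
$$

$$
A_L=F+G\left[(g_L-1)\chi+\frac1{1+vs'/M_W^2}\right],
\qquad
A_R=F+G\,g_R\,\chi ,
$$

with $\chi=M_Z^2/(M_Z^2-s'-iM_Z\Gamma_Z)$. Integrating over $0<v<1$ and subtracting the SM term, we find

$$
\delta\sigma_0=\frac{s'}{24\pi}\left[|F|^2+G\,{\rm Re}(F^*B)\right],
\qquad
B=g_V\chi+\omega .
\tag{16}
$$

Here

$$
g_V=g_L+g_R-1\simeq-0.04,
\qquad
\omega=3\int_0^1\frac{(1-v)^2\,dv}{1+vs'/M_W^2}\le1 .
$$

For the scalar interaction of Ref. [4], the currents in Eq. (1) are replaced by the Dirac bilinears $\bar ee$ and $\bar\nu_\alpha\nu_\beta$, and $\lambda_1$ is called $\lambda_0$. There is no interference with the SM. Each flavor channel contributes $s'|F|^2/16\pi$, and the radiator is $H+\alpha x/2\pi\ge H$. The scalar signal is therefore at least $3/4$ of the signal from Eq. (15).

## III. Analysis and results

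For the counting experiments we use a Gaussian likelihood and a flat prior on a nonnegative excess. Each input limit is at 90% C.L.

### A. Electron plus missing energy at the LHC

ATLAS reports the following electron-channel yields for 139 fb$^{-1}$ (Table 1 of Ref. [15]).

| $m_T$ (TeV) | 0.4–0.6 | 0.6–1 | 1–2 | 2–3 | 3–10 |
|---|---|---|---|---|---|
| Data | 35568 | 7358 | 818 | 17 | 0 |
| SM | $34800\pm1500$ | $7200\pm400$ | $830\pm80$ | $20.2\pm3.1$ | $1.3\pm0.5$ |

Above $m_0=1$ TeV there are 835 events. The expectation is $851.5\pm83.6$, with the bin errors added linearly. Including Poisson fluctuations, the excess is $-16.5\pm88.5$, which gives

$$N_{\mathcal U}<136 .$$

The electron efficiency reaches 90% for $p_T>500$ GeV [15], and we treat it as constant there. We choose $m_1=1.6$ TeV, so that only $t<0.96\ {\rm TeV}^2<\Lambda^2$ enters. We then bound $N_W$ from below in three steps.

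1. Drell–Yan $W$ production makes up between 69% and 95% of the background [15]. We take 69%.
2. A signal at the limit would require a lower background normalization. We therefore multiply by $(835-136)/851.5=0.82$.
3. The cumulative background has logarithmic slopes 4.1, 4.4, 5.3 and 6.9 in successive bins. We assume that $N_W$ likewise steepens between 1 and 2 TeV. A power-law interpolation then lies below it.

With $m$ in TeV, these steps give $N_W(m)\ge482\,m^{-5.31}$. Since

$$\int_1^{1.6}(2m+m^{-2})\,m^{-5.31}\,dm=0.627 ,$$

Eq. (12) becomes $N_{\mathcal U}\ge0.319\ {\rm TeV}^2\,\kappa$. We obtain

$$
\sum_\beta\left|\lambda_\nu^{e\beta}-\lambda_e\delta_{e\beta}\right|^2D(0)\;<\;\kappa_{\max}=430\ {\rm TeV}^{-2}.
\tag{17}
$$

Here we have applied a leading-order ratio to yields that include higher orders. An error of 30% in that ratio would change the limits on $\lambda_1$ by less than 10%.

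Equation (17) also applies to a single light invisible vector of mass $M$ and coupling $g$ to $\nu_e$, for which it reads $M/g>48$ GeV. A recent summary puts the corresponding limits from $W$, $K$ and $\pi$ decays at about 10 GeV [16].

### B. Limits for $1<d<2$

The invisible branching ratio of orthopositronium is below $4.2\times10^{-7}$ [17]. With $\Gamma_{3\gamma}=2(\pi^2-9)\alpha^6m_e/9\pi$, Eq. (13) gives

$$\lambda_e^2\,\rho(4m_e^2)<P=0.077\ {\rm TeV}^{-2}.$$

A gap below $2m_e$ only increases $\rho(4m_e^2)$, so

$$
|\lambda_e|<L=\left(\frac{P\Lambda^2}{a_d}\right)^{1/2}\left(\frac{2m_e}{\Lambda}\right)^{2-d}.
\tag{18}
$$

This is the constraint of Ref. [6], with the normalization checked in Section II C.

We can now justify dropping the conserved term in Eq. (5). Its emission probability is of order $(\lambda_e^2/8\pi^2)\int^{\Lambda^2}ds\,\rho(s)\ln^2(\hat s/s)$. For $1.1\le d\le1.75$, Eq. (18) implies

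$$
\lambda_e^2\int^{\Lambda^2}\rho\,ds\le\frac{P\Lambda^2}{d-1}\left(\frac{2m_e}{\Lambda}\right)^{4-2d}\lesssim10^{-4}.
$$

The probability is thus at most a few times $10^{-5}$, while the excluded signal is about 0.2 of the SM rate. By the Cauchy–Schwarz inequality, interference changes that signal by at most a few percent.

Equations (3) and (17) give $|\Delta_\beta|<rL$, where

$$
r=\left(\frac{\kappa_{\max}|\sin\pi d|}{\pi P}\right)^{1/2}\left(\frac{\mu}{2m_e}\right)^{2-d}
=42\,|\sin\pi d|^{1/2}\left(\frac{\mu}{2m_e}\right)^{2-d}.
\tag{19}
$$

Using $|\lambda_\nu^{ee}|\le|\lambda_e|+|\Delta_e|$, we arrive at

$$
\boxed{\;\lambda_1<L\sqrt{1+r}\ \ \text{(flavor conserving)},\qquad \lambda_1<L\sqrt r\ \ \text{(flavor changing)}.\;}
\tag{20}
$$

A point that violates Eq. (20) is excluded at 90% C.L. by at least one of the two experiments. The result holds for either sign of the couplings and for any values of the other entries of $\lambda_\nu$. As $\mu\to0$, the data force $\lambda_\nu^{e\beta}\to\lambda_e\delta_{e\beta}$.

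Table I compares these limits with reactor results. TEXONO gives its unparticle limits graphically. To indicate its reach, we convert its tightest contact-interaction limit, $|F|/G\simeq0.07$ [5], at $Q=2$ MeV. That column is our estimate.

**Table I.** Upper limits on $\lambda_1$ for $\Lambda=1$ TeV. In the last three columns, the first entry is flavor conserving and the second is flavor changing.

| $d$ | $a_d$ | MUNU [4] | TEXONO (est.) | $\mu\to0$ | $\mu=1$ keV | $\mu=100$ keV |
|---|---|---|---|---|---|---|
| 1.1 | 0.0666 | $2.0\times10^{-5}$ | $1.4\times10^{-5}$ | $4.4\times10^{-6}$; 0 | $(4.5;\ 0.94)\times10^{-6}$ | $(8.6;\ 7.4)\times10^{-6}$ |
| 1.25 | 0.0858 | $1.9\times10^{-4}$ | $1.3\times10^{-4}$ | $3.0\times10^{-5}$; 0 | $(3.3;\ 1.3)\times10^{-5}$ | $(8.2;\ 7.6)\times10^{-5}$ |
| 1.5 | 0.0507 | $9.7\times10^{-3}$ | $5.4\times10^{-3}$ | $1.2\times10^{-3}$; 0 | $(1.9;\ 1.4)\times10^{-3}$ | $(4.7;\ 4.5)\times10^{-3}$ |
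| 1.75 | 0.0199 | 0.37 | 0.19 | 0.062; 0 | 0.17; 0.16 | 0.29; 0.28 |

### C. Limits for $d>2$

L3 selected photons with $14^\circ<\theta_\gamma<166^\circ$ and $p_T>0.02\sqrt s$ in 619 pb$^{-1}$ of data at $\sqrt s\ge188.6$ GeV. It observed 1898 events and expected 1905.1 [18]. We assign a 2% systematic error, twice the quoted theory error. The total error is then 58 events, and

$$\delta N<91 .$$

Real unparticle emission can only add events, so we omit it. The average efficiency quoted by L3 is 71%. Our signal has softer photons, and we adopt a flat 50%. The limits depend at most on the fourth root of this choice.

Let $\langle\cdot\rangle$ denote the average over accepted photons and running periods with weight $s'H$. In terms of the photon pseudorapidity, $d\eta=dy/(1-y^2)$, the cuts are $|\eta|<2.10$ and $x>0.04\cosh\eta$. Integrating Eq. (14) gives

$$
\int dx\,dy\,(1-x)H=11.6\,\frac\alpha\pi,
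\qquad
\langle\ln(1-x)\rangle=-0.273,
\qquad
\langle\theta(x-\tfrac12)\rangle=0.072 .
\tag{21}
$$

At the lowest energy $G^2s/24\pi=200$ pb. The $|F|^2$ term of one vector channel therefore yields at least $1667f^2$ events, where

$$f^2=\langle|F|^2\rangle/G^2 .$$

It follows that $f<0.165$ for the flavor changing vector and $f<0.191$ for the scalar.

For the flavor conserving vector, Eq. (16) and the Cauchy–Schwarz inequality give

$$f^2-bf<\frac{91}{1667},\qquad b^2=\langle|B|^2\rangle .$$

For $x<1/2$ we have $s'>2.75M_W^2$, and hence $\omega<0.65$. Equation (21) then implies $\langle\omega^2\rangle^{1/2}\le0.68$. The $Z$ peak gives $\langle|\chi|^2\rangle\simeq3$, so the $Z$ term adds less than 0.08 to $b$. Thus $b<0.76$ and $f<0.83$, whatever the phase of $F$.

Finally, Jensen's inequality and Eq. (21) give $\langle s'^{\,2d-4}\rangle\ge(164\ {\rm GeV})^{4d-8}$. For any gap negligible at this scale,

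$$
\boxed{\;\lambda_{0,1}<\left(\frac{f_{\max}\,G\Lambda^2}{Z_d}\right)^{1/2}\left(\frac{\Lambda}{164\ {\rm GeV}}\right)^{d-2}.\;}
\tag{22}
$$

Here $f_{\max}=0.83$, 0.165 and 0.191 for the flavor conserving vector, the flavor changing vector and the scalar, respectively. Table II lists the results.

**Table II.** Upper limits on $\lambda_1$ for $\Lambda=1$ TeV. The limits on $\lambda_0$ are 1.08 times the last column.

| $d$ | $Z_d$ | MUNU [4] | TEXONO (est.) | Flavor conserving | Flavor changing |
|---|---|---|---|---|---|
| 2.1 | $3.90\times10^{-2}$ | 40 | 29 | 32 | 14 |
| 2.25 | $7.73\times10^{-3}$ | 713 | 460 | 94 | 42 |
| 2.5 | $1.34\times10^{-3}$ | $5.5\times10^{4}$ | $3\times10^{4}$ | 350 | 160 |
| 2.75 | $4.27\times10^{-4}$ | $2.9\times10^{6}$ | $1\times10^{6}$ | 980 | 440 |
| 3.1 | $1.07\times10^{-4}$ | $1.2\times10^{9}$ | $3\times10^{8}$ | $3.7\times10^{3}$ | $1.7\times10^{3}$ |
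| 3.25 | $1.74\times10^{-5}$ | $2.3\times10^{10}$ | $5\times10^{9}$ | $1.2\times10^{4}$ | $5.4\times10^{3}$ |
| 3.5 | $2.27\times10^{-6}$ | $2.1\times10^{12}$ | $4\times10^{11}$ | $5.2\times10^{4}$ | $2.3\times10^{4}$ |
| 3.75 | $5.62\times10^{-7}$ | $1.1\times10^{14}$ | $2\times10^{13}$ | $1.7\times10^{5}$ | $7.4\times10^{4}$ |
| 3.9 | $4.42\times10^{-7}$ | $1.1\times10^{15}$ | $2\times10^{14}$ | $2.4\times10^{5}$ | $1.1\times10^{5}$ |

## IV. Discussion and summary

Our limits use Eq. (1) up to collider energies. For $d<2$ they also require the emitted states to be invisible. Both hypotheses underlie the single-photon analysis of Ref. [4] as well, but the reactor limits need neither. For $d>2$, contact terms [14] would modify both our bounds and the reactor bounds.

Quark couplings could interfere in the Drell–Yan amplitude, but they do not enter Eq. (11). If they are left free, the $W$ width can replace the ATLAS data. Allowing 0.12 GeV of extra width, more than twice the uncertainty of the world average [19], gives $\kappa<7\times10^4\ {\rm TeV}^{-2}$. Equation (20) then holds with $r$ multiplied by 13. The $\mu\to0$ column of Table I and all of Table II are unchanged.

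Other constraints remain stronger where their assumptions hold. This is true of the SN1987A bounds collected in Ref. [4]. For a small gap it is also true of neutrino decay and of matter effects in oscillations [20]. These two are insensitive to a flavor universal vector coupling, which Eq. (20) covers.

Three cases are not clearly improved.

- We obtain no new scalar limit for $d<2$.
- Close to $d=2$, TEXONO remains comparable or better, particularly for a large gap.
- Xenon detectors constrain single light mediators [21]. A fit of their spectra to a continuum, which we have not performed, might surpass our flavor conserving limit for $d\lesssim1.2$.

Equation (20) also sets a target for future scattering experiments. At $Q=2m_e$ it implies $|F|/G<0.0073\,(1+r)/|\sin\pi d|$. For $d=1.5$ and $\mu\le1$ keV, a reactor experiment must therefore measure the amplitude to better than 2% of $G$ to reach allowed couplings.

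The main results are the following.

- Charged-current emission of a vector continuum measures $\Delta^2D(0)$, and its LHC signal obeys the inequality (12) for any parton distributions.
- ATLAS data give $\Delta^2D(0)<430\ {\rm TeV}^{-2}$.
- For the tabulated values $1.1\le d\le1.75$, the flavor conserving limits improve on MUNU by factors of 4.6 to 7.8 as $\mu\to0$, and the flavor changing couplings are driven to zero. The improvement over MUNU persists at $\mu=100$ keV.
- For $d>2$, the gain over MUNU in the flavor conserving coupling grows from 1.3 at $d=2.1$ to $3\times10^5$ at $d=3.1$ and $4\times10^9$ at $d=3.9$. The scalar coupling obeys limits of the same size.
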